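\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\co}{\mathcal O}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\spc}{\mathrm{Spec}\,}
\newcommand{\aro}{\longrightarrow}

\begin{document}

\title[Pseudo-effective tangent bundles in positive characteristic]{Free rational curves and pseudo-effective tangent bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex projective manifold with pseudo-effective tangent bundle fibres smoothly, with rationally connected fibres, over a manifold with numerically flat tangent bundle. In positive characteristic, such a fibration was known to exist when the tangent bundle is nef. We construct it in the pseudo-effective case. On the way, we show that a smooth projective rationally chain connected variety which is not covered by non-free rational curves is separably rationally connected. We deduce, with no Frobenius splitting assumption, that the normal crossings pairs with numerically flat logarithmic tangent bundle are exactly the toric fibrations over varieties with numerically flat tangent bundle.
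\end{abstract}

\maketitle

\section{Introduction}

This paper studies smooth projective varieties in characteristic $p>0$ whose tangent bundle is semi-positive away from some exceptional locus. Over the complex numbers their structure is known. Demailly, Peternell and Schneider \cite{DPS} treated nef tangent bundles. Hosono, Iwai and Matsumura \cite{HIM} proved that if $T_X$ is only \emph{pseudo-effective}, then $X$ fibres smoothly, with rationally connected fibres, over an \'etale quotient of an abelian variety; see \cite{Iw,IMZ} for \emph{almost nef} tangent bundles. The gain in generality is large: toric varieties, and all varieties whose global vector fields span a general tangent space, have pseudo-effective tangent bundle.

Besides the lack of analytic methods, there is a geometric obstacle in characteristic $p$. The general fibre of the rational quotient of a smooth variety may be singular, as for quasi-elliptic surfaces. When smooth, it may fail to be separably rationally connected, as for unirational K3 surfaces. Kanemitsu and Watanabe \cite{KW} overcame this for nef $T_X$, and obtained a smooth fibration over a variety with numerically flat tangent bundle. In their situation \emph{every} rational curve is free. This already fails for the plane blown up at a point.

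The same obstacle appears for a normal crossings divisor $D\subset X$ such that $T_X(-\log D)$ is numerically flat. Over $\mathbf C$, such a pair is a toric fibration, by work of Winkelmann \cite{Wi} and of Druel and Lo Bianco \cite{DLB}. In characteristic $p$, extending \cite{MS} and \cite{AWZ}, Ejiri and Yoshikawa \cite{EY} proved this when $X$ is Frobenius split, and also when $X$ is separably rationally connected.

We remove these restrictions. Let $X$ be smooth and projective over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[(A)] \emph{If $T_X$ is pseudo-effective, there is a smooth morphism $f:X\to B$ onto a smooth projective variety with numerically flat tangent bundle. Its fibres are rationally chain connected, and the general one is separably rationally connected} (Theorem \ref{main}).
\item[(B)] \emph{If $X$ is rationally chain connected and no family of non-free rational curves covers it, then $X$ is separably rationally connected} (Theorem \ref{generic}).
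\item[(C)] \emph{The bundle $T_X(-\log D)$ is numerically flat if and only if $(X,D)$ is a toric fibration over a smooth projective variety with numerically flat tangent bundle} (Theorem \ref{toric}).
\end{enumerate}
The smooth fibration in (A) also exists when $T_X$ is almost nef; for its base we then prove only that $K_B\equiv0$ and that $B$ is not uniruled. We do not address the separate question, raised in \cite{KW}, of whether a variety with numerically flat tangent bundle is an \'etale quotient of an abelian variety. In the Frobenius split case \cite{EY} answers it, and we obtain the full analogue of the complex theorem (Corollary \ref{split}).

The text is arranged as follows. Section \ref{aux} collects lemmas on vector bundles and foliations, and states the results on rational curves that we use. In Section \ref{fol} we study the foliation spanned by the positive directions of free curves, which was introduced by Shen \cite{Sh}. By smoothing combs in a projective bundle, we show that its normal bundle is trivial even on the \emph{non-free} rational curves of a very general fibre.

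Section \ref{gen} proves (B). It uses Shen's tower of inseparable quotients and ends with a fixed point argument, as does the treatment of the nef case in \cite{KW}. Here the tower also serves to bound embedding dimensions, and so to prove that fibres are smooth. In Section \ref{global} this bound is applied to the limits of the general fibres. It yields a morphism to a variety with quotient singularities, and these singularities are then excluded by the theorem of de Jong and Starr. This gives (A). Section \ref{log} deals with pairs.

\subsection*{Notation and conventions}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. It is \emph{uncountable}, except where we say otherwise. Varieties are integral and quasi-projective, points are closed, and $\Fr$ is the absolute Frobenius morphism.
\item A \emph{curve} in a variety $Y$ is a morphism $u:C\to Y$, possibly constant, from a smooth connected projective curve. It is \emph{rational} if $C=\PP^1$. For $Y$ smooth, a rational curve is \emph{free} if $u^*T_Y$ is globally generated, and \emph{very free} if $u^*T_Y$ is ample. The zero bundle counts as ample.
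\item A projective scheme is \emph{RCC} (rationally chain connected) if any two of its points are joined by a chain of rational curves. A smooth projective variety is \emph{SRC} (separably rationally connected) if it has a very free curve. Over a countable field, these notions refer to an uncountable algebraically closed extension.
\item A vector bundle is \emph{nef} if, on every curve, its quotient line bundles have degree $\ge0$. It is \emph{numerically flat} if it is nef with numerically trivial determinant.
\item On a smooth projective variety $X$ of dimension $n$ we fix a very ample sheaf $\co_X(1)$, of class $h$. A vector bundle $E$ is \emph{pseudo-effective} if for each $a>0$ there is $c>0$ such that $(\Sym^{ac}E)(c)$ is generically generated by global sections. It is \emph{almost nef} if there is a countable union $Z$ of proper closed subsets such that $E$ is nef on each curve not contained in $Z$.
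\item Once such a set $Z$ is given, a curve or subvariety not contained in $Z$ is called \emph{good}.
\end{enumerate}

\section{Auxiliary material}\label{aux}

\subsection{Almost nef and pseudo-effective bundles}
Quotients, extensions, tensor products and exterior powers of nef bundles are nef, and nefness can be tested after a finite surjective base change; see \cite{Ba} for tensor products. A nef bundle is pseudo-effective, and a pseudo-effective bundle is almost nef. If $E$ is pseudo-effective and $E\to E'$ is generically surjective, then $E'$ is pseudo-effective.

\begin{lem}\label{kernel}
Let $0\to K\to E\to Q\to0$ be an exact sequence of vector bundles on a smooth projective curve. If $E$ is nef and $\deg Q=0$, then $K$ is nef.
\end{lem}
\begin{proof}
After a finite base change, let $K/K'$ be a quotient line bundle. Its degree is that of $E/K'$, which is nef.
\end{proof}

In the next two lemmas, $X$ is smooth and projective of dimension $n\ge1$.

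\begin{lem}\label{nowhere}
Let $E$ be almost nef, let $L$ be a line bundle with $L\cdot h^{n-1}\ge0$, and let $s:L\to E^*$ be non-zero. Then $s$ vanishes nowhere and $L\equiv0$.
\end{lem}
\begin{proof}
Enlarge $Z$ so that it contains the zeros of $s$. On a good curve $C$ we have $L\cdot C\le0$, with strict inequality if $s$ has a zero on $C$. Very general complete intersection curves are good, so $L\cdot h^{n-1}=0$.

Let $C_0\subset X$ be any integral curve. Intersecting $n-1$ very general hypersurfaces of large degree through $C_0$ gives an effective cycle, proportional to $h^{n-1}$, which contains $C_0$ and whose other components are good. Hence $L\cdot C_0\ge0$. Thus $L$ has degree zero on all good curves, and the same cycle now gives $L\cdot C_0=0$. Every point lies on a non-constant good curve, so $s$ has no zero.
\end{proof}

Over $\mathbf C$, the following lemma is in \cite{HIM}; see \cite{La} for related results in arbitrary characteristic.

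\begin{lem}\label{flat}
A pseudo-effective bundle $Q$ with $\det Q\equiv0$ is numerically flat.
\end{lem}
\begin{proof}
Let $r$ be the rank and $P=\PP(Q)$. Suppose that $\co_P(1)$ has negative degree on a curve $u:C\to P$. Choose a line bundle $M$ on $C$, of degree $\kappa\ge1$, such that $u^*\Omega_P$ is a subbundle of a sum of copies of $M$. For $a$ large and any $c$, the line bundle $N=\co_P(ac)\otimes\co_X(c)$ has degree at most $-ac/2$ on $C$.

Let $\nu$ be the least multiplicity, along $u(C)$, of a non-zero section of $N$. Its $\nu$-jet is a non-zero section of $u^*(\Sym^\nu\Omega_P\otimes N)$, so that $\nu\kappa\ge ac/2$. Hence all sections of $N$ have multiplicity at least $\mu=\lceil ac/2\kappa\rceil$ at a fixed point $z\in u(C)$. Let $x\in X$ be the image of $z$. In affine fibre coordinates centred at $z$, a section is written $\sum_\alpha f_\alpha y^\alpha$, where $\alpha\in\mathbf N^{r-1}$, $|\alpha|\le ac$, and $\mathrm{ord}_xf_\alpha\ge\mu-|\alpha|$.

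Choose $c$ so that $(\Sym^{ac}Q)(c)$ is generically generated. Its rank $\rho$ is at most $(2ac)^{r-1}$. The determinant of $\rho$ general sections defines a divisor $\Delta\equiv\rho c\,h$, and
\[
\frac{(ac/2\kappa)^r}{r!}\le\binom{\mu+r-1}{r}=\sum_{|\alpha|<\mu}(\mu-|\alpha|)\le\mathrm{mult}_x\Delta\le(2ac)^{r-1}c\,h^n.
\]
This bounds $a$, which is absurd.
\end{proof}

\subsection{Rational curves}
Let $Y$ be a smooth variety. A \emph{smoothing} of a map from a tree of projective lines to $Y$ is a deformation, over a pointed smooth connected curve, whose other members have source $\PP^1$. If one component of the tree is good, then so is a very general member of the smoothing. We use the following results.

\begin{enumerate}
\item[(R1)] Free curves form a smooth open subscheme of $\Hom(\PP^1,Y)$, on which evaluation at any point of $\PP^1$ is smooth \cite[II.3.5]{Ko}.
\item[(R2)] Two free curves glued at a point can be smoothed to free curves, keeping the image of one prescribed smooth point fixed \cite[II.7.6]{Ko}.
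\item[(R3)] Let $v$ be any rational curve, with a marked point. Attach sufficiently many free curves, the \emph{teeth}, at distinct unmarked points. Then $v$ together with some non-empty set of teeth can be smoothed, keeping the image of the marked point fixed \cite[II.7.9]{Ko}.
\item[(R4)] A smooth projective variety $X$ has a \emph{rational quotient}: a proper surjective morphism $g:Y\to S$ from a dense open subset, with $g_*\co_Y=\co_S$ and RCC fibres, such that a very general fibre contains every rational curve of $X$ meeting it \cite[IV.4.16, IV.5.2]{Ko}. Flat projective limits of RCC varieties are RCC, and being SRC is an open condition in smooth projective families \cite[IV.3.5, IV.3.11]{Ko}.
\item[(R5)] A smooth projective variety over the function field of a curve over $k$, which is geometrically SRC, has a rational point \cite{dJS}.
\item[(R6)] On an SRC variety $F$, a vector bundle which is trivial on every rational curve is trivial \cite{BdS}. In particular $H^1(F,\co_F)=0$, as observed in \cite{Go}.
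\item[(R7)] The \'etale fundamental group of a smooth projective RCC variety is finite, of order prime to $p$ \cite{CL}.
\end{enumerate}

\subsection{Quotients by foliations}
A \emph{foliation} on a smooth variety $Y$ will always be a sub\emph{bundle} $\cd\subset T_Y$ stable under brackets and $p$th powers. We recall some facts from \cite{Ek}. The functions killed by $\cd$ define a smooth variety $Y'=Y/\cd$, and the relative Frobenius morphism factors as $Y\xrightarrow{\pi}Y'\to Y^{(p)}$. The map $\pi$ is a finite flat homeomorphism of degree $p^{\mathrm{rk}\,\cd}$, and $\ker d\pi=\cd$. Writing $Q=T_Y/\cd$, we have an exact sequence
\begin{equation}\label{seq}
0\aro Q\aro\pi^*T_{Y'}\aro\Fr^*\cd\aro0.
\end{equation}
Moreover $Q=\pi^*\ck$, where $\ck\subset T_{Y'}$ is the foliation defining $Y'\to Y^{(p)}$. Every curve in $Y'$ lifts to $Y$ after a Frobenius base change.

The next proof is Koll\'ar's argument for the simple connectedness of SRC varieties, applied to infinitesimal group schemes; compare \cite{KW}.

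\begin{lem}\label{fixed}
On an SRC variety $F$, a foliation $\ck$ which is trivial on every rational curve is zero.
\end{lem}
\begin{proof}
By (R6), $\ck$ is trivial. If $\ck\neq0$, the restricted Lie algebra $H^0(\ck)$ contains some $\xi\ne0$ with $\xi^p=0$ or $\xi^p=\xi$. As $\xi$ vanishes nowhere, it defines a free action of $G=\alpha_p$ or $G=\mu_p$ on $F$.

Let $P$ be the non-trivial $G$-torsor $z^p=t$ over $k(t)$. The twist of $F$ by $P$ has a rational point, by (R5). This means that $P$ is the pull-back of the torsor $F\to F/G$ along a morphism $\spc k(t)\to F/G$. That morphism extends to $\PP^1$. Since $H^1_{\rm fppf}(\PP^1,G)=0$, the torsor $P$ is trivial, a contradiction.
\end{proof}

The following lemma is our means of proving that fibres are smooth.

\begin{lem}\label{embdim}
Let $W$ be a reduced closed subscheme of a variety $Y$. For $e\ge0$, let $\pi_e$ be a morphism from a neighbourhood of $W$ to a variety $Y_e$. Suppose that there is a constant $c$ such that, for each component $W'$ of $W$ and each $e\ge c$, local functions on $Y_e$ pull back to elements of $k(W')^{p^{e-c}}$. Then, for each $y\in W$, we have $T_yW\subset\ker d_y\pi_e$ for all large $e$.
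\end{lem}
\begin{proof}
Let $(A,\mathfrak m)$ be the local ring of $W$ at $y$, let $\overline A$ be its normalisation, and let $J$ be the Jacobson radical of $\overline A$. A function vanishing at $\pi_e(y)$ pulls back to the $p^{e-c}$th power of an element of $J$. Some power of $J$ lies in $\mathfrak m\overline A$. By the Artin--Rees lemma, $J^l\cap A\subset\mathfrak m^2$ for large $l$.
\end{proof}

\section{The foliation defined by free curves}\label{fol}

\begin{dfn}
A smooth variety $Y$ satisfies \emph{condition} (F) if no irreducible family of non-free rational curves sweeps out a dense subset of $Y$. Equivalently, there is a countable union $Z$ of proper closed subsets such that every good rational curve is free.

An \emph{admissible fibration} is a projective surjective morphism $g:Y\to S$ from such a variety to an affine variety, whose fibres are irreducible, RCC, and of the same dimension $m$.
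\end{dfn}

We fix an admissible fibration and a set $Z$ as above. Fibres carry their reduced structure. Since $S$ is affine, every curve lies in a fibre.

\begin{prp}\label{foliation}
After shrinking $S$, there is a foliation $\cd\subset T_Y$ of rank at most $m$ with the following properties.
\begin{enumerate}
\item Through each point of $Y$ passes a free curve on which $\cd$ is ample.
\item The bundle $Q=T_Y/\cd$ is trivial on every rational curve lying in a good fibre.
\end{enumerate}
\end{prp}
\begin{proof}
We may assume $m>0$.

\emph{Construction on an open set} (compare \cite{Sh}). For a free curve $u$ and $t\in\PP^1$, evaluation identifies $H^0(u^*\Omega_Y)$ with a subspace $A_u(t)$ of the cotangent space at $u(t)$. It is the annihilator of the ample part of $u^*T_Y$. Let $q$ be the minimum of $h^0(u^*\Omega_Y)$ over free curves, and let $V\subset\Hom(\PP^1,Y)$ be the open set of free curves attaining it.

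Let $u\in V$, and let $v$ be a free curve with $u(t)=v(t')$. On the glued curve, the space of sections of $\Omega_Y$ is $A_u(t)\cap A_v(t')$. By (R2), semicontinuity and the minimality of $q$,
\begin{equation}\label{glue}
A_u(t)\subset A_v(t'),\quad\text{and a general smoothing of $u\cup v$ lies in $V$.}
\end{equation}
The evaluation $\mathrm{ev}:V\times\PP^1\to Y$ is smooth; let $Y^\circ$ be its open image. The spaces $A_u(t)$ form a subbundle of $\mathrm{ev}^*\Omega_Y$. By \eqref{glue}, its two pull-backs to $(V\times\PP^1)\times_Y(V\times\PP^1)$ agree at every point. This scheme is reduced, so the subbundle descends to $Y^\circ$. Let $\cd\subset T_{Y^\circ}$ be its annihilator. On each member of $V$, the bundle $\cd$ is ample and $Q$ is trivial.

\emph{The set $Y^\circ$ contains whole fibres.} Let $\Sigma$ be the set of points lying on a good member of $V$, so that $Y^\circ\setminus Z\subset\Sigma\subset Y^\circ$. Let $v$ be any rational curve meeting $\Sigma$. We show that $v$ lies in $\Sigma$.

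The scheme $\{(u,t)\in V\times\PP^1:u(0)=v(t)\}$ is smooth over $\PP^1$ and has a point with $u$ good. At a very general point of the component containing it, $u$ is again good. Hence good members of $V$ can be attached to $v$ at infinitely many points. Given $t_1\in\PP^1$, (R3) produces a rational curve through $v(t_1)$ which is good, hence free, and which meets $Y^\circ$. Glue a member of $V$ to it and smooth again, keeping $v(t_1)$ fixed. By \eqref{glue} we obtain a good member of $V$ through $v(t_1)$, as desired.

As fibres are RCC, each fibre meeting $Y^\circ\setminus Z$ lies in $\Sigma$. Since $g$ is proper, we can shrink $S$ so that $Y^\circ=Y$. Then (1) holds, and every good fibre lies in $\Sigma$.

\emph{Proof of (2).} On a free curve $v$, the bundle $Q$ is globally generated. Gluing a member of $V$ and using \eqref{glue}, we see that $\deg v^*Q=0$. So $Q$ is trivial on all free curves.

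Now let $v$ be a rational curve in a good fibre, with $v^*Q$ non-trivial. For $E=Q$ or $E=Q^*$, the bundle $v^*E$ has a quotient line bundle of negative degree. This lifts $v$ to a curve $\tilde v$ in $\PP(E)$ on which $\co(1)$ has negative degree. Attach many good members of $V$ to $v$. As $E$ is trivial on them, they lift by constant sections to teeth attached to $\tilde v$. These lifts are free in $\PP(E)$, and $\co(1)$ has degree zero on them. By (R3), there is a rational curve in $\PP(E)$ of negative degree whose projection to $Y$ is good. This projection is free, so $E$ is trivial on it, which is absurd.

\emph{The remaining assertions.} The obstructions to $\cd$ being a foliation are linear maps $\bigwedge^2\cd\to Q$ and $\Fr^*\cd\to Q$. They vanish on the members of $V$, which cover $Y$. Finally, the deformations of $u\in V$ fixing $u(0)$ form a smooth scheme. Evaluation at $\infty$ maps it into a fibre of $g$, with differential of rank $\mathrm{rk}\,\cd$. Hence $\mathrm{rk}\,\cd\le m$.
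\end{proof}

Let $\pi:Y\to Y'=Y/\cd$ be the quotient, and identify the underlying spaces of $Y$ and $Y'$.

\begin{lem}\label{step}
The composite $Y'\to Y^{(p)}\to S^{(p)}$ is an admissible fibration, for the same set $Z$. If $Q'$ is the bundle which Proposition \ref{foliation} attaches to it, then $Q\to\pi^*T_{Y'}\to\pi^*Q'$ is surjective along every good fibre on which it is defined.
\end{lem}
\begin{proof}
On a good rational curve of $Y$, the bundle $Q$ is trivial, so $\cd$ is nef by Lemma \ref{kernel}. By \eqref{seq}, $\pi^*T_{Y'}$ is nef on it. This proves the first assertion.

The cokernel of $Q\to\pi^*Q'$ is a quotient of $\Fr^*\cd$. Restrict it to a curve as in Proposition \ref{foliation}(1) lying in a good fibre. It becomes both a quotient of an ample bundle and the cokernel of a map between trivial bundles. It is therefore zero.
\end{proof}

\section{The general fibre of the rational quotient}\label{gen}

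We keep the notation of Section \ref{fol} and iterate Lemma \ref{step}. This gives varieties $Y_0=Y$ and $Y_{e+1}=Y_e/\cd_e$, and bundles $Q_e=T_{Y_e}/\cd_e$. The base is shrunk at each step, but a very general fibre $F\subset Y$ is good and survives all the steps. Near $F$ we have the composites $\pi_e:Y\to Y_e$ and, along $F$, surjections
\begin{equation}\label{surj}
T_Y\aro Q_0\aro\pi_1^*Q_1\aro\pi_2^*Q_2\aro\cdots.
\end{equation}
The map $T_Y\to\pi_e^*Q_e$ factors through $d\pi_e$.

\begin{prp}\label{smoothfibre}
The variety $F$ is smooth. For large $e$, the rank of $\cd_e$ is $m$, and the normal bundle of $F$ is $\pi_e^*Q_e|_F$.
\end{prp}
\begin{proof}
Fix $x\in F$. Chains of rational curves starting at $x$ form countably many families and reach every point of $F$. So there are a smooth variety $M$ and morphisms $u_1,\ldots,u_l:M\times\PP^1\to F$ such that
\[
u_1(-,0)=x,\qquad u_j(-,\infty)=u_{j+1}(-,0),
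\]
and such that $w=u_l(-,\infty):M\to F$ is dominant.

We claim that each map $T_{M\times\PP^1}\to u_j^*Q_0$ is zero. On a line $\{z\}\times\PP^1$, its target is trivial. It therefore kills $T_{\PP^1}$ and is constant on $T_zM\otimes\co_{\PP^1}$. This constant is zero by induction on $j$, as we see by evaluating at $0$.

Thus each $\pi_1u_j$ has zero differential, and factors through the relative Frobenius morphism of $M\times\PP^1$. We obtain a family of chains in $Y_1$, parametrised by $M^{(p)}$ and starting at a fixed point. Repeating the argument, we find that $\pi_ew$ factors through $M\to M^{(p^e)}$. Hence local functions on $Y_e$ restrict to elements of $k(F)\cap k(M)^{p^e}$. The algebraic closure of $k(F)$ in $k(M)$ is a finite extension, so this intersection lies in $k(F)^{p^{e-c}}$ for a constant $c$.

By Lemma \ref{embdim}, for $y\in F$ and $e$ large, $T_yF$ lies in the kernel of $T_Y\to\pi_e^*Q_e$ at $y$. This kernel has dimension $\mathrm{rk}\,\cd_e\le m=\dim F$. So $F$ is smooth at $y$ and $\mathrm{rk}\,\cd_e=m$. Once the rank is $m$, the kernels no longer change with $e$, by \eqref{surj}. They then equal $T_F$ at every point.
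\end{proof}

\begin{cor}\label{src}
The variety $F$ is SRC and has trivial normal bundle.
\end{cor}
\begin{proof}
The normal bundle is trivial on all rational curves of $F$, so $F$ satisfies (F) by Lemma \ref{kernel}. Apply the preceding construction to the admissible fibration $F\to\spc k$. It gives smooth projective varieties $F=F_0\to F_1\to\cdots$. By Propositions \ref{smoothfibre} and \ref{foliation}(1), $F_e$ is SRC for large $e$. Take the least such $e$, and suppose that $e>0$.

As $F_{e-1}$ is not SRC, the bundle $Q$ attached to it is non-zero. It is the pull-back of a foliation $\ck$ on $F_e$, which is then trivial on every rational curve. This contradicts Lemma \ref{fixed}. Hence $F$ is SRC, and (R6) applies to its normal bundle.
\end{proof}

\begin{thm}\label{generic}
Let $X$ be a smooth projective variety satisfying \textup{(F)}. There are a dense open subset $U\subset X$ and a smooth proper morphism $\varphi:U\to H$, with SRC fibres, onto a smooth variety which is not uniruled. If $X$ is RCC, then $X$ is SRC.
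\end{thm}
\begin{proof}
After shrinking its base, the rational quotient (R4) is an admissible fibration. Let $F$ be a very general fibre. If $X$ is RCC, then $F=X$ and Corollary \ref{src} gives the last assertion.

By Corollary \ref{src} and (R6), the normal bundle of $F$ is trivial and has no $H^1$. So $\Hilb(X)$ is smooth at $[F]$, and the map from the universal family to $X$ is \'etale along $F$. Choose a smooth connected neighbourhood $H$ of $[F]$ over which the universal family $\varphi:U\to H$ is smooth with SRC fibres and $U\to X$ is \'etale. A member passing through a very general point of $X$ is, by (R4) and for dimension reasons, the fibre of the rational quotient through this point. So $U\to X$ is birational, and thus an open immersion.

Suppose that $H$ is uniruled. By (R5), a non-constant rational map $\PP^1\dashrightarrow H$ through a very general point lifts to $U$. This gives a rational curve in $X$ which meets a very general fibre without lying in it, against (R4).
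\end{proof}

\begin{rmk}
Condition (F) is unchanged by extension of the algebraically closed ground field. The last assertion of the theorem therefore holds over countable fields as well.
\end{rmk}

\section{Description of the rational quotient when $T_X$ is almost nef}\label{global}

In this section, $X$ is smooth and projective of dimension $n\ge1$, and $T_X$ is almost nef. Then (F) holds. Let $\varphi:U\to H$ be as in Theorem \ref{generic}, let $m$ be the dimension of its fibres, and put $b=n-m$. We extend first the foliation defined by $\varphi$, and then $\varphi$ itself.

\subsection{Extension of the foliation}\label{extension}
Here we use only that $\varphi$ is smooth and proper with connected fibres, and that $H$ is not uniruled. Call a normal projective compactification $B$ of $H$ a \emph{model} if $\varphi$ extends to a morphism $X^\circ\to B_{\rm reg}$, where $X^\circ\subset X$ is open with complement of codimension at least two.

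Models exist. Choose a normal projective compactification $\overline H$ to which $H\to\Hilb(X)$ extends, and let $\Gamma\subset X\times\overline H$ be the corresponding flat family. It is integral, and $\Gamma\to X$ is birational, hence an isomorphism over some such $X^\circ$. The map $X^\circ\to\overline H$ is flat with regular source, so its image lies in the regular locus.

\begin{lem}\label{model}
For any model $B$, the morphism $X^\circ\to B_{\rm reg}$ is smooth. The bundle $T_{U/H}$ extends to a foliation $\cd$ on $X$, and $Q=T_X/\cd$ satisfies $\det Q\equiv0$.
\end{lem}
\begin{proof}
Let $L$ be the line bundle on $X$ extending the pull-back of $\omega_{B_{\rm reg}}$. A very general complete intersection curve $C$ lies in $X^\circ$. If $L\cdot C<0$, then every point of the image of $C$ lies on a non-constant rational curve of $B$, by the theorem of Miyaoka and Mori \cite[II.5.8]{Ko}. As $B$ is not uniruled, we get $L\cdot h^{n-1}\ge0$.

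By Lemma \ref{nowhere}, the natural map $L\to\Omega_X^b$ vanishes nowhere, and $L\equiv0$. This gives the first assertion. The map is decomposable on $U$, hence everywhere. It thus defines a subbundle $Q^*\subset\Omega_X$ of rank $b$ and determinant $L$. The annihilator $\cd$ of $Q^*$ is a foliation because it is one on $U$.
\end{proof}

Let $X_1=X/\cd$. Its tangent bundle is almost nef, by Lemma \ref{kernel} and \eqref{seq}. Its open subset $U/\cd$ is the Frobenius twist of $U$ relative to $H$, which is smooth and proper over $H$. So Lemma \ref{model} applies again. We obtain smooth projective varieties $X_e$, finite flat morphisms $\pi_e:X\to X_e$ of degree $p^{me}$, and quotients $Q_e$ of $T_{X_e}$.

The map $Q\to\pi_e^*Q_e$ is an isomorphism on $U$, where both bundles equal $\varphi^*T_H$. Both determinants are numerically trivial, so it is an isomorphism everywhere. Consequently
\begin{equation}\label{kerpi}
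\ker d_x\pi_e=\cd(x)\qquad\text{for all $x\in X$ and $e\ge1$.}
\end{equation}

\subsection{The limits of the fibres}
Each fibre $\Gamma_z$ of $\Gamma\to\overline H$ is connected, RCC and of pure dimension $m$. We call $(\Gamma_z)_{\rm red}\subset X$ a \emph{leaf}. The leaves cover $X$.

\begin{lem}\label{leaves}
Each leaf is smooth, and its tangent bundle is the restriction of $\cd$. Two leaves are equal or disjoint.
\end{lem}
\begin{proof}
Write $\Gamma_z$ as the flat limit of fibres of $\varphi$ along the germ of a curve. Let $\Gamma_{z,e}\subset X_e$ be the flat limit, along the same germ, of the fibres of $\pi_e(U)\to H$. As $\pi_e$ is flat, $\Gamma_z=\pi_e^{-1}(\Gamma_{z,e})$ as schemes.

Let $W$ be a component of $\Gamma_z$, of multiplicity $\mu$. Let $W_e$ be its image, of multiplicity $\mu_e\ge1$ in $\Gamma_{z,e}$. Comparing lengths at the generic point gives
\[
\mu\,[k(W):k(W_e)]=\mu_e\,p^{me}.
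\]
Now $k(W)^{p^e}\subset k(W_e)\subset k(W)$, and the total degree is $p^{me}$. Hence $k(W_e)$ has degree at most $\mu$ over $k(W)^{p^e}$. If $p^c\ge\mu$, it follows that $k(W_e)\subset k(W)^{p^{e-c}}$ for all $e\ge c$.

Apply Lemma \ref{embdim} to the union of two leaves. By \eqref{kerpi}, the tangent spaces of this union lie in $\cd$, which has rank $m$. The union is therefore smooth, and all the assertions follow.
\end{proof}

The Chow form defines a morphism from $\overline H$ to a projective space, which identifies two points exactly when their cycles agree \cite[\S5.4]{MFK}. These cycles have the same degree and irreducible supports, so they are determined by their supports. By Lemma \ref{leaves}, the resulting morphism on $\Gamma$ is constant on the fibres of $\Gamma\to X$. As $X$ is normal, it factors through $X$. Its Stein factorisation is a morphism
\[
f:X\aro B
\]
onto a normal projective variety, whose reduced fibres are the leaves and which extends $\varphi$. Since $f$ is equidimensional, $B$ is a model. By Lemma \ref{model}, $f$ is smooth over $B_{\rm reg}$.

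\subsection{The singularities of the base}

\begin{prp}\label{base}
The variety $B$ is smooth.
\end{prp}
\begin{proof}
Let $x\in X$ and let $R$ be the henselisation of $B$ at $f(x)$. Choose a smooth locally closed subvariety through $x$, of dimension $b$ and everywhere transversal to $\cd$. Let $R'$ be its henselisation at $x$. By Lemma \ref{leaves}, this subvariety is quasi-finite over $B$. So $R\subset R'$ is finite, and it is \'etale over the regular locus of $R$. We must show that $R=R'$.

\emph{The extension is Galois.} Let $R''$ be the normalisation of $R$ in a Galois closure of $\mathrm{Frac}\,R'$, with group $G$. It too is \'etale over the regular locus of $R$. Let $W$ be the normalisation of $X_R=X\times_B\spc R$ in the corresponding extension of its function field. This is again a field extension with group $G$, since the generic fibre of $f$ is geometrically integral. The map $W\to X_R$ is \'etale in codimension one, and $X_R$ is regular. By purity of the branch locus, $W\to X_R$ is a connected \'etale $G$-cover. As $W$ maps to $\spc R''$, we conclude:
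\begin{equation}\label{lift}
\begin{minipage}{0.8\textwidth}
if $\Lambda$ is a strictly henselian local $R$-algebra and $X_R(\Lambda)\ne\emptyset$, then there is an $R$-homomorphism $R''\to\Lambda$.
\end{minipage}
\end{equation}
Taking $\Lambda=R'$ gives $R''=R'$, and so $R=R'^G$. The cover $W$ stays connected over the closed fibre, because $X_R$ is proper over a henselian ring. The leaf through $x$ is smooth and RCC, so (R7) shows that $p\nmid|G|$.

\emph{The group is trivial.} Suppose that $\sigma\in G$ has prime order $\ell$, and let $\zeta$ be a primitive $\ell$th root of unity. Choose regular parameters $t_i$ of $R'$ with $\sigma t_i=\zeta^{w_i}t_i$ and $1\le w_i\le\ell$. Some $w_i$ differs from $\ell$. Let $\Lambda_0\subset\Lambda$ be the henselisations of $k[s^\ell]\subset k[s]$ at the origin, and define
\[
\gamma:R'\aro\Lambda,\qquad t_i\longmapsto c_is^{w_i},
\]
with general $c_i\in k^*$. This map intertwines $\sigma$ with $s\mapsto\zeta s$, so $\gamma(R)\subset\Lambda_0$. Any given non-zero element of $R$ has non-zero image for general $c_i$, as we see from its terms of lowest weight. We may thus assume that the generic point of $\spc\Lambda_0$ maps to $H$.

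The field $\mathrm{Frac}\,\Lambda_0$ is a union of function fields of curves. By (R5) and properness, $X_R(\Lambda_0)\neq\emptyset$. Then \eqref{lift} gives an $R$-homomorphism $\gamma_0:R'\to\Lambda_0$. The maps $\gamma$ and $\gamma_0$ take values in a domain and agree on $R'^G$, so they differ by an element of $G$. Hence $\gamma(R')\subset\Lambda_0$, which is false as some $w_i\ne\ell$.
\end{proof}

\subsection{Conclusion: the structure theorem}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item Suppose that $T_X$ is almost nef. There is a smooth morphism $f:X\to B$ onto a smooth projective variety, with RCC fibres and SRC general fibre, such that $K_B\equiv0$ and $B$ is not uniruled.
\item Suppose that $T_X$ is pseudo-effective, and allow $k$ to be countable. Then the same conclusion holds, $T_B$ is numerically flat, and every rational curve in $B$ is constant.
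\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{base} and Lemma \ref{model}, since $f^*T_B=Q$. In (2), assume first that $k$ is uncountable. The quotient $Q$ of $T_X$ is pseudo-effective, hence numerically flat by Lemma \ref{flat}. So is $T_B$. The normalisation of a rational curve in $B$ would give a non-zero map from $\co_{\PP^1}(2)$ to a trivial bundle, which is impossible.

If $k$ is countable, construct $f:X_K\to B$ over an uncountable algebraically closed extension $K$. The fibres have trivial normal bundle, so the map $B\to\Hilb(X_K)$ is injective and is bijective on tangent spaces. As $B$ is smooth and proper, it is a connected component of $\Hilb(X_K)=\Hilb(X)_K$, with universal family $X_K$. Thus $f$ descends to $k$, together with its stated properties.
\end{proof}

A Frobenius splitting of $X$ induces one of $B$, because $f_*\co_X=\co_B$. By \cite{EY}, a smooth projective Frobenius split variety with numerically flat tangent bundle is an \'etale quotient of an ordinary abelian variety. This gives the following.

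\begin{cor}\label{split}
If $X$ is Frobenius split and $T_X$ is pseudo-effective, then a finite \'etale cover of $X$ admits a smooth morphism, with SRC general fibre, onto an ordinary abelian variety.\qed
\end{cor}

\section{Logarithmic tangent bundles and toric fibrations}\label{log}

Now $k$ is any algebraically closed field of characteristic $p$. Let $X$ be smooth and projective, and let $D\subset X$ be a normal crossings divisor, not necessarily simple.

\begin{prp}\label{lognef}
Suppose that $T_X(-\log D)$ is pseudo-effective. Then Theorem \ref{main}(2) applies to $X$, and $D$ has normal crossings relative to $B$. If $T_X(-\log D)$ is nef, then $T_{X/B}(-\log D)$ is nef and every fibre of $f$ is SRC.
\end{prp}
\begin{proof}
The map $T_X(-\log D)\to T_X$ is generically surjective, so $T_X$ is pseudo-effective. For the other assertions we may enlarge $k$. By Lemma \ref{nowhere}, the map $f^*\omega_B\to\Omega_X^b(\log D)$ vanishes nowhere. Hence $T_X(-\log D)\to f^*T_B$ is surjective. This says that local equations of the branches of $D$, together with coordinates on $B$, form part of a system of \'etale coordinates on $X$, as required.

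In the nef case, the kernel $T_{X/B}(-\log D)$ is nef by Lemma \ref{kernel}. In any fibre, the rational curves not contained in $D$ are then free. Theorem \ref{generic} shows that the fibre is SRC.
\end{proof}

That the variety in the next lemma is toric is due to Ejiri and Yoshikawa \cite{EY}. We give a proof which also describes its automorphisms. We use the standard fact that the obstruction to lifting an isomorphism of normal crossings pairs along a small extension lies in $H^1$ of the logarithmic tangent bundle; see \cite[\S2.3]{AWZ}.

\begin{lem}\label{fibretoric}
Let $F$ be an SRC variety and $\Delta\subset F$ a normal crossings divisor such that $T=T_F(-\log\Delta)$ is trivial. Then $A=\mathrm{Aut}(F,\Delta)$ is smooth, $A^0$ is a torus of finite index in $A$, and $F$ is a toric variety under $A^0$ with boundary $\Delta$.
\end{lem}
\begin{proof}
By (R6), $H^1(F,\co_F)=0$, and so $H^1(F,T)=0$. Hence $A$ is smooth, with Lie algebra $\mathfrak a=H^0(F,T)$. The group $A^0$ is affine, since it fixes the isomorphism class of an ample line bundle.

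On the normalisation of a component $\Delta_i$ of $\Delta$, the residue defines a section of $T$. As $T$ is trivial, this section is the restriction of a unique $\xi_i\in\mathfrak a$. A global logarithmic $1$-form killed by all the $\xi_i$ is regular, and therefore zero because $F$ is SRC. So the $\xi_i$ span $\mathfrak a$.

Let $I$ be the ideal of $\Delta_i$ near one of its general points. The field $\xi_i$ acts as $0$ on $\co_F/I$ and as the identity on $I/I^2$. Therefore $\xi_i^p-\xi_i$, and $[\xi_i,\eta]$ for any $\eta\in\mathfrak a$, act as $0$ on both. They lie in $IT$, and so vanish by the triviality of $T$. Thus $\mathfrak a$ is abelian and its $p$th power map is bijective. It follows that $A^0$ contains no $\mathbf G_a$, and is a torus.

All orbits of $A^0$ in $F\setminus\Delta$ are open, so there is just one. The action is faithful, and hence $F$ is toric with boundary $\Delta$. Finally, $A/A^0$ embeds in the finite group of automorphisms of the fan.
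\end{proof}

\begin{dfn}
A morphism $X\to B$ makes $(X,D)$ a \emph{toric fibration} if there are a finite \'etale cover $B'\to B$, a torus $\TT$, a $\TT$-torsor $P\to B'$ and a smooth projective toric variety $F$ under $\TT$, with boundary $\Delta$, such that $(X,D)\times_BB'\simeq P\times^\TT(F,\Delta)$ over $B'$.
\end{dfn}

\begin{thm}\label{toric}
The bundle $T_X(-\log D)$ is numerically flat if and only if $(X,D)$ is a toric fibration over a smooth projective variety with numerically flat tangent bundle.
\end{thm}
\begin{proof}
On $P\times^\TT(F,\Delta)$, the relative logarithmic tangent bundle is trivialised by $\mathrm{Lie}\,\TT$. The condition is therefore sufficient.

Conversely, let $f:X\to B$ be as in Proposition \ref{lognef}. The bundle $T_{X/B}(-\log D)$ is nef with numerically trivial determinant. It is thus trivial on rational curves and, by (R6), on every fibre. So Lemma \ref{fibretoric} applies to each fibre $(F,\Delta)$.

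What remains is the rigidity of toric pairs; compare \cite{AWZ}. Since $H^1(F,T_F(-\log\Delta))=0$, the scheme
\[
P=\mathrm{Isom}_B\big((F,\Delta)\times B,\,(X,D)\big)
\]
is smooth over $B$, and its image is open. This holds for every fibre and $B$ is connected, so all fibres are isomorphic. Hence $P\to B$ is an $A$-torsor. We take $\TT=A^0$ and $B'=P/\TT$.
\end{proof}

We close with the resulting characterisation of toric varieties.

\begin{cor}
Suppose that $T_X(-\log D)$ is numerically flat. Then $X$ is a toric variety with boundary $D$ if and only if $X$ is RCC, and if and only if some point of $X$ lies on $\dim X$ branches of $D$.
\end{cor}
\begin{proof}
Toric pairs have both properties. Each of them forces $B$ to be a point: the first because rational curves in $B$ are constant, the second because the strata of $D$ are smooth over $B$.
\end{proof}

\end{document}
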